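\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RMod}{R\mbox{\rm -Mod}}
\newcommand{\RProj}{R\mbox{\rm -Proj}}
\newcommand{\RFlat}{R\mbox{\rm -Flat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}

\begin{document}

\title{Phantom Morphisms and the Radical of a Syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
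A direct proof is given that over a semiprimary ring whose Jacobson radical satisfies $J^n=0$, every composition of $n-1$ phantom morphisms factors through a projective module. This lowers by one the exponent in a theorem of Fu and Herzog, and contains their bounds for Quasi-Frobenius rings and for the phantom number of a finite group. The proof rests on one observation: a phantom morphism carries the minimal syzygy of its domain into the radical of the minimal syzygy of its codomain. Their bound for coherent rings is also obtained without ideal approximation theory.

The Ghost Lemma for exact categories, from which these bounds were first deduced, is given a short independent proof. A single fibre product construction yields both it and Salce's Lemma, with no exact structure on the category of arrows.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $R$ be an associative ring with identity. A morphism $f:X\to Y$ of left $R$-modules is \emph{phantom}~\cite{H} if $fc$ factors through a projective module whenever $c:C\to X$ has a finitely presented domain. These morphisms form an ideal $\Phi$ of $\RMod$. Over the group algebra $k[G]$ of a finite group, they represent the phantom maps of the stable category, studied by Gnacadja~\cite{Gn} and by Benson and Gnacadja~\cite{BG}, who asked for a bound on the nilpotency index of this ideal that does not depend on the field $k$.

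Fu and Herzog~\cite{FH} found such a bound. Call $R$ \emph{semiprimary} if it is semisimple modulo a nilpotent Jacobson radical $J$. They proved that if $J^n=0$, then $\Phi^n$ is the ideal $\langle\RProj\rangle$ of morphisms that factor through a projective module~\cite[Thm 26]{FH}. By a further argument they replaced $n$ with $n-1$ for Quasi-Frobenius (QF) rings~\cite[Thm 28]{FH}. Our main result contains both statements. \bigskip

\noindent{\bf Theorem~\ref{main}.} {\it Let $R$ be semiprimary, with $J^n=0$ for some $n\geq 1$. Then $\Phi^m=\langle\RProj\rangle$ for every $m\geq n-1$.} \bigskip

The reason is that the minimal syzygy $\Omega X$ has top $\Tor_1^R(R/J,X)$, on which a phantom morphism vanishes. Each phantom morphism therefore moves syzygies one step down the radical series. A minimal syzygy already lies in the radical of a projective module, so nothing is left after $n-1$ steps. \bigskip

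\noindent{\bf Corollary~\ref{group}.} {\it In the stable module category of a QF ring with $J^n=0$, one has $\Phi^{n-1}=0$. In particular, $\Phi^{|G|-1}=0$ in the stable category of $k[G]$, for every finite group $G$ and every field $k$.} \bigskip

The closest antecedent of this proof is due to Chebolu, Christensen and Min\'a\v{c}~\cite[Prop 2.1, Cor 2.3]{CCM}. They show that a ghost between projective-free modules over a $p$-group has its image in the radical, and then iterate. As phantom maps are ghosts, their work already covers $p$-groups. The step taken here is to run their descent on the syzygy instead of the module, with $\Tor_1^R(R/J,-)$ in place of Tate cohomology. This removes all need for self-injectivity. The exponent $n-1$ appears to be new for general semiprimary rings.

The proof in~\cite{FH} filters a module by its Loewy series, shows that the factors are pure injective, and applies a Ghost Lemma for exact categories. Its last step can be shortened to an induction with long exact sequences, as in the dual of~\cite[Lemma 2.1]{EFHO}. For QF rings, Fu and Herzog note that one may instead dualize Christensen's Ghost Lemma~\cite[Thm 1.1]{Chr} in the stable category. These routes still rely on the theory of pure injective modules and need an additional argument to reach $n-1$. The proof of Theorem~\ref{main} uses only projective covers and the definition of $\Tor_1$.

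The bound~\cite[Cor 33]{FH} for coherent rings also has a direct proof, by dimension shifting. \bigskip

\noindent{\bf Theorem~\ref{coherent}.} {\it If $R$ is right coherent and each cotorsion left $R$-module has a coresolution of length $n$ by pure injective modules, then $\Phi^{n+1}=\langle\RFlat\rangle$.} \bigskip

Although these bounds no longer depend on it, the Ghost Lemma~\cite[Thm 25]{FH} is the central general result of that paper, and a basic tool in the ideal approximation theory of~\cite{FGHT}. We prove it in full. Here $\mcI\diamond\mcJ$ denotes the extension ideal of Definition~\ref{extension}. \bigskip

\noindent{\bf Theorem~\ref{ghost}.} (The Ghost Lemma) {\it In an exact category with enough injective and enough projective morphisms, products and extensions of special precovering ideals are special precovering, and likewise for special preenveloping ideals. For special precovering ideals $\mcI$ and $\mcJ$,}
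$$(\mcI\mcJ)^{\perp}=\mcJ^{\perp}\diamond\mcI^{\perp}\quad\mbox{\it and}\quad(\mcI\diamond\mcJ)^{\perp}=\mcJ^{\perp}\mcI^{\perp}.$$

Fu and Herzog reach this result by constructing an exact structure on the category of arrows, proving that $\diamond$ is associative, and characterizing syzygy ideals~\cite[Thm 4, Prop 8, Thm 18]{FH}. Breaz and Modoi~\cite{BM} prove a version with Toda brackets inside an ambient triangulated category, where they find that some arguments simplify. For an extriangulated version, due to Xu, Fu, Gao and Sun, see the account in~\cite{ZZG}.

We keep two constructions from~\cite{FH}: the composition of special precovers, used in their Chain Rule, and the pullback used in their proof of Salce's Lemma. We observe that both are governed by one fibre product (Lemma~\ref{fibre}), and that the second applies to an arbitrary special preenvelope. The special approximations on both sides of the product can then be written down, and the three preparatory results just listed are not needed.

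Section~\ref{s:phantom} proves the bounds on $\Phi$ and uses only the first paragraph of Section~\ref{s:prelim}. Sections~\ref{s:ext} and~\ref{s:ghost} prove the Ghost Lemma and are independent of Section~\ref{s:phantom}. No result of~\cite{FH} is used in the proof of any numbered statement.

\section{Preliminaries}\label{s:prelim}

An \emph{ideal} of an additive category is an additive subbifunctor of $\Hom$. The product $\mcI\mcJ$ is the ideal generated by the compositions $ij$ with $i\in\mcI$ and $j\in\mcJ$, and $\mcI^0=\Hom$ is the ideal of all morphisms. If a class $\mcC$ of objects is closed under finite direct sums, the morphisms that factor through one of its members form an ideal $\langle\mcC\rangle$.

Let $(\mcA;\mcE)$ be an exact category~\cite{Bu}. For $\delta\in\Ext(Y,X)$, we write $g\delta$ for its pushout along $g:X\to X'$ and $\delta f$ for its pullback along $f:Y'\to Y$, so that $(g\delta)f=g(\delta f)$. The \emph{class} of an inflation or a deflation is that of its conflation. A conflation has class $g\delta$ exactly when it receives, from a conflation of class $\delta$, a morphism that is $g$ on the left and the identity on the right. If $X\xrightarrow{m}Z\xrightarrow{e}Y$ has class $\delta$, then for every object $W$ the usual sequence
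\begin{equation}\label{les}
\Hom(W,Z)\xrightarrow{e}\Hom(W,Y)\xrightarrow{\delta}\Ext(W,X)\xrightarrow{m}\Ext(W,Z)\xrightarrow{e}\Ext(W,Y)
\end{equation}
is exact.

Following~\cite{FGHT}, a pair of ideals $(\mcI,\mcK)$ is \emph{orthogonal} if $k\delta i=0$ for all $k\in\mcK$, $i\in\mcI$ and all $\delta$ for which the expression is defined. Given $\mcI$, the largest such $\mcK$ is denoted by $\mcI^{\perp}$; given $\mcK$, the largest such $\mcI$ is denoted by ${}^{\perp}\mcK$.

\begin{definition}\label{pairs}
An orthogonal pair $(\mcI,\mcK)$ \emph{has enough precovers} if every object is the codomain of a deflation in $\mcI$ whose class has the form $k\delta$, with $k\in\mcK$. It \emph{has enough preenvelopes} if every object is the domain of an inflation in $\mcK$ whose class has the form $\delta i$, with $i\in\mcI$. It is \emph{complete} if both conditions hold.
\end{definition}

In these terms, the standard definitions read as follows. An ideal $\mcI$ is \emph{special precovering} if $(\mcI,\mcI^{\perp})$ has enough precovers, and $\mcK$ is \emph{special preenveloping} if $({}^{\perp}\mcK,\mcK)$ has enough preenvelopes. The category has \emph{enough injective morphisms} if every object is the domain of an inflation in $\Hom^{\perp}$, that is, if $(\Hom,\Hom^{\perp})$ has enough preenvelopes. Having \emph{enough projective morphisms} is the dual condition. The following observation is standard; compare~\cite[Prop 16]{FH}.

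\begin{lemma}\label{maximal}
If an orthogonal pair $(\mcI,\mcK)$ has enough precovers, then $\mcI={}^{\perp}\mcK$ and $\mcI$ is special precovering. Dually, if it has enough preenvelopes, then $\mcK=\mcI^{\perp}$ and $\mcK$ is special preenveloping.
\end{lemma}

\begin{proof}
Let $f:X\to A$ belong to ${}^{\perp}\mcK$, and take a deflation $p\in\mcI$ onto $A$ of class $k\delta$, with $k\in\mcK$. As $k\delta f=0$, the sequence~(\ref{les}) shows that $f$ factors through $p$, so $f\in\mcI$. The ideal $\mcI$ is special precovering because $\mcK\subseteq\mcI^{\perp}$.
\end{proof}

\section{The Phantom Ideal}\label{s:phantom}

Every module is a directed colimit of finitely presented modules, and $\Tor$ commutes with such colimits. Hence a phantom morphism $f$ satisfies $\Tor_1^R(N,f)=0$ for every right module $N$. The identity of a projective module is phantom, so $\langle\RProj\rangle\subseteq\Phi^m$ for all $m$.

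Over a semiprimary ring every module $X$ has a projective cover~\cite[Thm P]{Ba}. Thus there is an exact sequence
$$0\longrightarrow\Omega X\longrightarrow P_X\longrightarrow X\longrightarrow 0,\qquad \Omega X\subseteq JP_X,$$
with $P_X$ projective.

\begin{theorem}\label{main}
Let $R$ be semiprimary, with $J^n=0$ for some $n\geq 1$. Then $\Phi^m=\langle\RProj\rangle$ for every $m\geq n-1$.
\end{theorem}

\begin{proof}
If $n=1$, every module is projective, so let $n\geq 2$. Since $\Omega X\subseteq JP_X$,
$$\Tor_1^R(R/J,X)=\Ker(\Omega X/J\Omega X\to P_X/JP_X)=\Omega X/J\Omega X.$$
If $\tilde f:P_X\to P_Y$ lifts $f:X\to Y$, then $\Tor_1^R(R/J,f)$ is the map $\Omega X/J\Omega X\to\Omega Y/J\Omega Y$ induced by $\tilde f$. When $f$ is phantom this map is zero, so that
$$\tilde f(\Omega X)\subseteq J\,\Omega Y,\quad\mbox{and hence}\quad \tilde f(J^r\Omega X)\subseteq J^{r+1}\Omega Y\quad(r\geq 0).$$

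Now let $g:X\to Y$ be a composition of $n-1$ phantom morphisms, and let $\tilde g:P_X\to P_Y$ be the composition of their lifts. Then
$$\tilde g(\Omega X)\subseteq J^{n-1}\Omega Y\subseteq J^nP_Y=0.$$
So $\tilde g$ induces a morphism $X\to P_Y$, whose composition with $P_Y\to Y$ is $g$. Therefore $\langle\RProj\rangle\subseteq\Phi^m\subseteq\Phi^{n-1}\subseteq\langle\RProj\rangle$.
\end{proof}

\begin{corollary}\label{group}
In the stable module category of a QF ring with $J^n=0$, one has $\Phi^{n-1}=0$. In particular, $\Phi^{|G|-1}=0$ in the stable category of $k[G]$, for every finite group $G$ and every field $k$.
\end{corollary}

\begin{proof}
A QF ring is artinian, hence semiprimary, and its stable category is $\RMod/\langle\RProj\rangle$. In $k[G]$, which has dimension $|G|$, the powers of $J$ decrease strictly until they vanish, so $J^{|G|}=0$.
\end{proof}

For example, over a semiprimary ring with $J^2=0$, every phantom morphism factors through a projective module. The exponent $n-1$ cannot in general be replaced by $n-2$: the Klein four group in characteristic $2$ has $J^3=0$ and $\Phi\neq0$ in the stable category~\cite[\S 1]{FH}. \bigskip

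For the rest of this section, $R$ is right coherent. A module $C$ is \emph{cotorsion} if $\Ext^1_R(F,C)=0$ for every flat $F$. The higher $\Ext$ groups then vanish too, so the cokernel of a monomorphism between cotorsion modules is cotorsion. Write $N^+=\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. We use the following classical facts, all of which may be found in~\cite{EJ}.
\begin{enumerate}
\item[(a)] There is a natural isomorphism $\Ext^1_R(X,N^+)\cong\Tor_1^R(N,X)^+$, and a pure injective module $I$ is a summand of $I^{++}$. In particular, $N^+$ and $I$ are cotorsion.
\item[(b)] If $E$ is an injective right module, then $E^+$ is flat.
\item[(c)] Every left module $X$ has a flat preenvelope: a morphism to a flat module through which all morphisms from $X$ to flat modules factor~\cite{En}.
\item[(d)] Every module is the quotient of a flat module by a cotorsion submodule~\cite{BEE}.
\end{enumerate}

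For each $X$, splice a projective resolution $\cdots\to T_1\to T_0\to X$ to a flat preenvelope $X\to T_{-1}$, and continue to the right with flat preenvelopes of the successive cokernels, as in~\cite[Ch 8]{EJ}. This gives a complex $T(X)$ of flat modules. Every morphism $X\to Y$ lifts to a chain map $T(X)\to T(Y)$. Put
$$H^j(X,C)=H^j\Hom_R(T(X),C).$$
Then $H^1(X,C)=\Ext^1_R(X,C)$, and the preenvelope property gives $H^j(X,F)=0$ for $j\leq 0$ and $F$ flat. Because the terms of $T(X)$ are flat, a short exact sequence of cotorsion modules induces a long exact sequence of these groups, natural with respect to chain maps.

\begin{lemma}\label{shift}
Let $C$ be cotorsion, and let $0\to C\to I_0\to\cdots\to I_n\to 0$ be exact with all $I_r$ pure injective. A composition of $n+1$ chain maps that lift phantom morphisms induces zero on $H^j(-,C)$ for every $j\leq 1$.
\end{lemma}

\begin{proof}
Let $n=0$. By (a), it suffices to treat the modules $C=N^+$, and for these the case $j=1$ holds. Embed $N$ in an injective module $E$. By (b), the sequence $0\to(E/N)^+\to E^+\to N^+\to 0$ has a flat middle term, so the connecting map
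$$H^j(-,N^+)\longrightarrow H^{j+1}(-,(E/N)^+)$$
is injective for $j\leq 0$. The claim follows for all $N$ by descending induction on $j$.

If $n>0$, then $C'=I_0/C$ is cotorsion and has a coresolution of length $n-1$. Consider the exact sequence
$$H^{j-1}(-,C')\longrightarrow H^j(-,C)\longrightarrow H^j(-,I_0).$$
By the case $n=0$, one of the chain maps carries any element of the middle term into the image of the left term. By induction, the remaining $n$ annihilate it.
\end{proof}

\begin{theorem}\label{coherent}
If $R$ is right coherent and each cotorsion left $R$-module has a coresolution of length $n$ by pure injective modules, then $\Phi^{n+1}=\langle\RFlat\rangle$.
\end{theorem}

\begin{proof}
Let $g:X\to Y$ be a composition of $n+1$ phantom morphisms. By (d), there is an exact sequence $0\to C\to F\to Y\to 0$ with $F$ flat and $C$ cotorsion. Lemma~\ref{shift} gives $\Ext^1_R(g,C)=0$, so $g$ lifts to $F$. Conversely, a morphism from a finitely presented module to a flat module $F$ factors through a free one, so $1_F$ belongs to $\Phi$ and to all its powers.
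\end{proof}

\section{Extension Ideals}\label{s:ext}

We return to an arbitrary exact category $(\mcA;\mcE)$. The next definition is that of~\cite[\S\S 3--4]{FH}.

\begin{definition}\label{extension}
A morphism $a$ is an \emph{extension} $l\star k$ if $a=a^2a^1$ in a commutative diagram
$$\begin{CD}
L_0 @>>> A_0 @>{e_0}>> K_0\\
@| @VV{a^1}V @VV{k}V\\
L_0 @>{m}>> A @>{e}>> K_1\\
@V{l}VV @VV{a^2}V @|\\
L_1 @>{m_1}>> A_1 @>>> K_1
\end{CD}$$
whose rows are conflations. For ideals $\mcL$ and $\mcK$, the \emph{extension ideal} $\mcL\diamond\mcK$ is generated by all extensions $l\star k$ with $l\in\mcL$ and $k\in\mcK$.
\end{definition}

Passing to the opposite category reverses the order of the factors in both products and extensions, and exchanges the two members of an orthogonal pair. We need two properties of extensions. The first is~\cite[Thm 12]{FH}, with the same diagram chase.

\begin{lemma}\label{orthogonal}
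If $(\mcI,\mcK)$ and $(\mcJ,\mcL)$ are orthogonal pairs, then so is $(\mcI\mcJ,\mcL\diamond\mcK)$.
\end{lemma}

\begin{proof}
It suffices to check generators $ij$ and $a=l\star k$. For any $\delta$ we have $e(a^1\delta i)=k(e_0\delta)i=0$, so $a^1\delta i=m\varepsilon$ for some $\varepsilon$, by~(\ref{les}). Then $a\delta ij=a^2m\varepsilon j=m_1(l\varepsilon j)=0$.
\end{proof}

The second supplies all the extensions that we shall use. Consider a morphism of conflations
\begin{equation}\label{cover}
\begin{CD}
L_0 @>>> D_0 @>>> C\\
@V{l}VV @VV{t}V @|\\
L_1 @>>> D_1 @>{q}>> C.
\end{CD}
\end{equation}
Since $D_0\to C$ and $D_1\to C$ are deflations, their fibre products with any morphism to $C$ exist.

\begin{lemma}\label{fibre}
For any morphisms $K_0\xrightarrow{k}K_1\to C$, the induced morphism
$$k\times t:K_0\times_CD_0\longrightarrow K_1\times_CD_1$$
is an extension $l\star k$.
\end{lemma}

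\begin{proof}
The rows of the commutative diagram
$$\begin{CD}
L_0 @>>> K_0\times_CD_0 @>>> K_0\\
@| @VV{k\times 1}V @VV{k}V\\
L_0 @>>> K_1\times_CD_0 @>>> K_1\\
@V{l}VV @VV{1\times t}V @|\\
L_1 @>>> K_1\times_CD_1 @>>> K_1
\end{CD}$$
are pullbacks of the rows of~(\ref{cover}), and so are conflations.
\end{proof}

\section{The Ghost Lemma}\label{s:ghost}

Salce's Lemma and the Ghost Lemma both follow from the next proposition, which makes no assumption on the exact category.

\begin{proposition}\label{product}
Let $(\mcI,\mcK)$ and $(\mcJ,\mcL)$ be orthogonal pairs, and suppose that $(\mcJ,\mcL)$ has enough precovers. If $(\mcI,\mcK)$ has enough precovers (resp., preenvelopes), then so does the orthogonal pair $(\mcI\mcJ,\mcL\diamond\mcK)$.
\end{proposition}

\begin{proof}
The pair is orthogonal by Lemma~\ref{orthogonal}. By hypothesis, every object $C$ has a diagram~(\ref{cover}) with $q\in\mcJ$ and $l\in\mcL$.

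\emph{Precovers.} Given $A$, choose a morphism of conflations
$$\begin{CD}
K_0 @>>> C_0 @>>> A\\
@V{k}VV @VVV @|\\
K_1 @>>> C @>{p}>> A
\end{CD}$$
with $p\in\mcI$ and $k\in\mcK$, and take~(\ref{cover}) for this $C$. The compositions $C_0\times_CD_0\to C_0\to A$ and $D_1\to C\to A$ are deflations. Their kernels are the pullbacks of $K_0$ and $K_1$, respectively, so we obtain a morphism of conflations
$$\begin{CD}
K_0\times_CD_0 @>>> C_0\times_CD_0 @>>> A\\
@V{k\times t}VV @VV{t\,\mathrm{pr}_2}V @|\\
K_1\times_CD_1 @>>> D_1 @>{pq}>> A.
\end{CD}$$
Here $pq\in\mcI\mcJ$, and $k\times t\in\mcL\diamond\mcK$ by Lemma~\ref{fibre}.

\emph{Preenvelopes.} Given $X$, choose a conflation $X\xrightarrow{u}B\to C$ of class $\delta i$, with $u\in\mcK$ and $i\in\mcI$, and take~(\ref{cover}) for this $C$. The pullback along $q$,
$$X\xrightarrow{(u,0)}B\times_CD_1\longrightarrow D_1,$$
has class $\delta(iq)$, with $iq\in\mcI\mcJ$. Since $X\to B\to C$ is zero, its inflation factors as
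$$X\xrightarrow{(1,0)}X\times_CD_0\xrightarrow{u\times t}B\times_CD_1,$$
and so belongs to $\mcL\diamond\mcK$ by Lemma~\ref{fibre}.
\end{proof}

\begin{corollary}\label{complete}
In any exact category, if $(\mcI,\mcK)$ and $(\mcJ,\mcL)$ are complete pairs, then so are $(\mcI\mcJ,\mcL\diamond\mcK)$ and $(\mcI\diamond\mcJ,\mcL\mcK)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{product} in $\mcA$ for the first pair and in $\mcA^{\mathrm{op}}$ for the second.
\end{proof}

The ideal version of Salce's Lemma (\cite[Thm 18]{FGHT} and~\cite[Thm 17]{FH}) is the case $\mcI=\Hom$ of the proposition.

\begin{corollary}[Salce's Lemma]\label{salce}
If there are enough injective morphisms and $\mcJ$ is special precovering, then $(\mcJ,\mcJ^{\perp})$ is complete. Dually, if there are enough projective morphisms and $\mcL$ is special preenveloping, then $({}^{\perp}\mcL,\mcL)$ is complete.
\end{corollary}

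\begin{proof}
Apply Proposition~\ref{product} to $(\Hom,\Hom^{\perp})$ and $(\mcJ,\mcJ^{\perp})$. The orthogonal pair $(\mcJ,\mcJ^{\perp}\diamond\Hom^{\perp})$ has enough preenvelopes, so its second member is $\mcJ^{\perp}$ by Lemma~\ref{maximal}.
\end{proof}

\begin{theorem}[The Ghost Lemma]\label{ghost}
In an exact category with enough injective and enough projective morphisms, products and extensions of special precovering ideals are special precovering, and likewise for special preenveloping ideals. The rule $\mcI\mapsto\mcI^{\perp}$ is a bijection from the first class of ideals to the second, and
$$(\mcI\mcJ)^{\perp}=\mcJ^{\perp}\diamond\mcI^{\perp}\quad\mbox{and}\quad(\mcI\diamond\mcJ)^{\perp}=\mcJ^{\perp}\mcI^{\perp}$$
for special precovering ideals $\mcI$ and $\mcJ$.
\end{theorem}

\begin{proof}
By Lemma~\ref{maximal} and Corollary~\ref{salce}, the special precovering ideals are exactly the first members of complete pairs, the special preenveloping ideals are exactly the second members, and each member of such a pair is the perpendicular ideal of the other. This gives the bijection. The closure properties and the two formulas are then read off from Corollary~\ref{complete}.
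\end{proof}

\end{document}
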